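\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\ot}{\otimes}
\newcommand{\ocn}{\odot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbb RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fHom}{\mathfrak{Hom}}
\newcommand{\Tors}{{\operatorname{\mathsf{--Tors}}}}
\newcommand{\Contra}{{\operatorname{\mathsf{--Contra}}}}
\newcommand{\Qcoh}{{\operatorname{\mathsf{--Qcoh}}}}
\newcommand{\Ctrh}{{\operatorname{\mathsf{--Ctrh}}}}
\newcommand{\Lcth}{{\operatorname{\mathsf{--Lcth}}}_{\mathbf W}}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fW}{\mathfrak W}
\newcommand{\fO}{\mathfrak O}
\newcommand{\fP}{\mathfrak P}
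\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\sD}{\mathsf D}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bW}{\mathbf W}
\newcommand{\boR}{\mathbb R}
\newcommand{\boL}{\mathbb L}
\newcommand{\boZ}{\mathbb Z}
\newcommand{\boQ}{\mathbb Q}
\newcommand{\bb}{\mathsf b}
\newcommand{\abs}{\mathsf{abs}}
\newcommand{\uG}{\underline\Gamma}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[MGM equivalence on formal schemes]
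{MGM equivalence on Noetherian\\ and weakly proregular formal schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Positselski proved that quasi-coherent torsion sheaves and contraherent
cosheaves of contramodules have equivalent derived categories on
a Noetherian formal scheme that is semi-separated or finite-dimensional.
We prove this MGM equivalence for all Noetherian formal schemes, and for
all the bounded, unbounded, and absolute derived categories. We also
prove it for non-Noetherian quasi-compact semi-separated formal schemes
with weakly proregular ideals of definition. On a locally Noetherian
formal scheme, the MGM functor between the unbounded derived categories
is an equivalence if and only if the irreducible components are
quasi-compact; and there is a regular one-dimensional scheme for which
the two categories are not equivalent in any way. Finally, the
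equivalence commutes with the direct image under a morphism of
Noetherian formal schemes if and only if the morphism is adic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{{}}
The Matlis--Greenlees--May (MGM) duality~\cite{Mat,GM,AJL,DG,PSY}
compares derived torsion with derived completion. For a weakly
proregular ideal in a commutative ring $R$, Positselski~\cite{Pmgm}
recast it as an equivalence
$\sD^\star(R\Tors)\simeq\sD^\star(R\Contra)$ between derived categories
of torsion modules and of contramodules. Here $\star$ is any of
the seven conventional and absolute derived category symbols
\begin{equation} \label{symbols}
 \bb,\quad +,\quad -,\quad \varnothing,\quad
 \abs+,\quad \abs-,\quad \abs.
\end{equation}
The goal of this paper is to find out over which formal schemes this
equivalence persists.

On a formal scheme $\fX$, torsion modules glue into the abelian category
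$\fX\Tors$ of quasi-coherent torsion sheaves. Contramodules glue into
the exact category $\fX\Ctrh$ of contraherent cosheaves of
contramodules, introduced in~\cite{Pform}. A dedualizing complex
$\cB_\fX$ provides the \emph{MGM functor}
\begin{equation} \label{mgm-functor}
 \Psi_\fX=\boR\fHom_\fX(\cB_\fX,-)\colon
 \sD^\star(\fX\Tors)\longrightarrow\sD^\star(\fX\Ctrh).
\end{equation}

\subsection{{}}
The closest earlier result, and the strongest one we know of,
is~\cite[Main Theorems~5.4.1, 5.5.1, and~5.6.1]{Pform}. It says
that~\eqref{mgm-functor} is an equivalence
\begin{itemize}
\item for all the symbols~\eqref{symbols}, if $\fX$ is Noetherian of
finite Krull dimension;
\item for $\star=+$ or $\varnothing$, if $\fX$ is Noetherian and
semi-separated.
\end{itemize}
The other symbols in the second case are left open
in~\cite[Section~5.6]{Pform}. Compatibility with direct images is proved
in~\cite[Section~5.7]{Pform} for flat morphisms. The case of schemes
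goes back to~\cite[Theorems~4.8.1 and~6.8.1]{Pcosh}, where the scheme is
quasi-compact and semi-separated, or Noetherian of finite Krull
dimension.

\subsection{{}}
Our first main result (Main Theorem~\ref{main-II}) is
that~\eqref{mgm-functor} is an equivalence for \emph{every} Noetherian
formal scheme and \emph{every} symbol~\eqref{symbols}. The same theorem
covers all quasi-compact semi-separated formal schemes with weakly
proregular ideals of definition, such as the $p$-adic ones without
$p$-torsion. The two classes are treated together, under a cohomological
condition that we call \emph{tameness}.

The two categories are defined in~\cite{Pform} for all \emph{locally}
Noetherian formal schemes, and one would like the unbounded equivalence
to hold in that generality. It does not. Our second main result (Main
Theorem~\ref{main-III}) is the exact criterion: for a locally Noetherian
$\fX$ and $\star=\varnothing$, \emph{the functor~\eqref{mgm-functor} is
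an equivalence if and only if all the irreducible components of $\fX$
are quasi-compact}. In Example~\ref{no-equivalence} there is no
triangulated equivalence between the two sides at all.

We also determine the morphisms of Noetherian formal schemes whose
derived direct images commute with the MGM equivalence. They are
precisely the adic ones, flat or not (Theorem~\ref{direct-images}).

For non-Noetherian formal schemes we have no necessary and sufficient
condition. Example~\ref{verdier} shows that tameness cannot simply be
omitted. The co-contra correspondence for dualizing
complexes~\cite[Section~6]{Pform} is not considered here.

\subsection{{}}
The difficulty on a non-semi-separated formal scheme is that the direct
image of a contraherent cosheaf from an affine open subset need not be
contraherent. So it is not clear how to build resolutions.
In~\cite{Pcosh,Pform,Pns} this is overcome with the Raynaud--Gruson
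theorem, which needs finite Krull dimension. We observe in
Section~\ref{algebra-secn} that the obstruction is the higher homology
of a derived completion. For flat contramodules it vanishes by
the classical argument with pro-zero Koszul homology~\cite{GM,AJL,PSY},
whatever the dimension.

In Section~\ref{sheaves-secn} we resolve whole complexes, one member of
an affine covering at a time. Induction on a covering is a standard
device (cf.~\cite{BN} and~\cite[Section~4.2]{Pform}); here it replaces
the classification theorems on which the proofs
in~\cite[Section~5.4]{Pform} rest. The equivalences are proved in
Section~\ref{mgm-secn}, and the converse results in
Section~\ref{converse-secn}. Conventions on derived categories are
collected in the appendix.

\section{Adic Commutative Algebra} \label{algebra-secn}

\subsection{Weakly proregular rings}
All rings are commutative, and $\sD(R)$ is the derived category of
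$R$-modules. Complexes are usually denoted by single letters.

For a sequence $\bt=(t_1,\dots,t_r)$ in $R$, the Koszul complexes
$K_\bullet(\bt^k)$ of the sequences $(t_1^k,\dots,t_r^k)$ form
a projective system. Put
$$
 K(\bt)=\bigotimes\nolimits_i\bigl(R\to R[t_i^{-1}]\bigr)
 =\varinjlim\nolimits_k\Hom_R(K_\bullet(\bt^k),R).
$$
Removing the term $R$ from $K(\bt)$ gives the \v Cech complex $C(\bt)$,
which we place in degrees $0,\dots,r-1$. The terms of both complexes are
flat modules of projective dimension at most~$1$.

An \emph{adic ring} is a ring $R$ that is separated and complete in
the $I$-adic topology of an ideal $I$ generated by a finite
sequence~$\bs$. It is \emph{weakly proregular} if the projective system
$H_n(K_\bullet(\bs^k))$ is pro-zero for every $n\ge1$. This depends on
the topology only. In a Noetherian ring every finite sequence has this
property~\cite[Theorem~4.34]{PSY}. \emph{All our adic rings are assumed
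to be weakly proregular.}

An $R$-module $M$ is \emph{torsion} if $R[s^{-1}]\ot_RM=0$ for all
$s\in I$. It is a \emph{contramodule} if $\RHom_R(R[s^{-1}],M)=0$ for
all $s\in I$. These modules form abelian categories $R\Tors$ and
$R\Contra$. We write $\Gamma$ for the maximal torsion submodule and
$\Lambda$ for the (termwise) $I$-adic completion.

\begin{thm}[{\cite[Sections~4, 5, 7]{PSY}, \cite[Sections~1--3]{Pmgm}}]
\label{affine-mgm}
\textup{(a)} The categories $\sD(R\Tors)$ and $\sD(R\Contra)$ embed
fully faithfully into $\sD(R)$, as the complexes with torsion and with
contramodule cohomology, respectively.

\textup{(b)} The maps $K(\bs)\ot_RN\to N\to\RHom_R(K(\bs),N)$ are
the coreflection of $N\in\sD(R)$ onto the first subcategory and its
reflection onto the second one. Each of the functors $K(\bs)\ot_R-$ and
$\RHom_R(K(\bs),-)$ makes both maps invertible. Hence these functors
are mutually inverse equivalences between the two subcategories.

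\textup{(c)} For an injective $R$-module $J$, the map
$\Gamma(J)\to K(\bs)\ot_RJ$ is a quasi-isomorphism. For a complex of
free modules $L$, the map $L\to\Lambda(L)$ represents the reflection
in~\textup{(b)}, and $\Hom_R(\Lambda(L),P)=\Hom_R(L,P)$ for all
contramodules~$P$.
\end{thm}

\subsection{Flat and contraadjusted contramodules}
A contramodule $P$ is \emph{contraadjusted} if
$\Ext^1_R(R[f^{-1}],P)=0$ for all $f\in R$. A contramodule $F$ is
\emph{flat} if $-\ot_RF$ is exact on $R\Tors$. It is \emph{very flat}
if $\Ext^1_{R\Contra}(F,P)=0$ for all contraadjusted contramodules~$P$.

The following facts are proved in~\cite[Sections~2.5, 2.12, 2.16,
and~2.17]{Pform} for quotseparated contramodules over arbitrary adic
rings. Over our rings all contramodules are
quotseparated~\cite[Corollary~3.7]{Pdc}.

\begin{lem} \label{background}
\textup{(a)} Contraadjustedness is preserved by quotients, extensions,
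products, and restriction of scalars. The very flat and
the contraadjusted contramodules form a hereditary complete cotorsion
pair in $R\Contra$. Very flat contramodules are flat.

\textup{(b)} The kernel of a surjection of flat contramodules is flat,
and the resulting short exact sequence stays exact when tensored with
a torsion module.

\textup{(c)} If\/ $\Spf S\subset\Spf R$ is an affine open subset, then
$S$ is a very flat contramodule over~$R$. The localization $S\ot_R-$ is
an exact functor between the categories of torsion modules, and
the colocalization $\Hom_R(S,-)$ is an exact functor between
the categories of contraadjusted contramodules. Both satisfy base change
with respect to restriction of scalars from another affine open subset.
For a principal open subset $D(f)$, one can replace $S$ by $R[f^{-1}]$
in these functors.

\textup{(d)} For a finite affine open covering of\/ $\Spf R$,
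the augmented \v Cech complexes formed by the localizations of a torsion
module, or by the colocalizations of a contraadjusted contramodule, are
exact. A map of contraadjusted contramodules is surjective with
a contraadjusted kernel if all its colocalizations to the covering are.
\end{lem}

The next lemma is a form of a result of Yekutieli on adic
flatness~\cite{Yek2}.

\begin{lem} \label{tor-vanishing}
If $M$ is a torsion module and $F$ is a flat contramodule, then
$\Tor^R_n(M,F)=0$ for $n\ge1$.
\end{lem}

\begin{proof}
For a free module $L$, the functor $K(\bs)\ot_R-$ annihilates the cone
of $L\to\Lambda(L)$. Since $M\simeq M\ot_RK(\bs)$, we get
$M\ot_R^\boL\Lambda(L)\simeq M\ot_RL$. So the Tor groups can be computed
with a resolution of $F$ by contramodules of the form $\Lambda(L)$.
By Lemma~\ref{background}(b), such a resolution stays exact when
tensored with~$M$.
\end{proof}

Let us call a complex $F$ of very flat contraadjusted contramodules
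\emph{cofibrant} if $\Hom_R(F,A)$ is acyclic for every acyclic complex
$A$ of contraadjusted contramodules.

\begin{lem} \label{cofibrant}
Every complex $Q$ of contramodules is isomorphic in $\sD(R)$ to
a cofibrant complex~$F$. If the terms of $Q$ are contraadjusted, there
is a quasi-isomorphism $F\to Q$.
\end{lem}

\begin{proof}
Take a quasi-isomorphism $L\to Q$ from a homotopy projective complex of
free modules, and put $G=\Lambda(L)$. Then $L\to G$ is
a quasi-isomorphism by Theorem~\ref{affine-mgm}. Embed each $G^n$ into
a contraadjusted contramodule $P^n$ with a very flat cokernel. Then $G$
embeds into the contractible complex $E$ with $E^n=P^n\oplus P^{n+1}$.
The terms of $E$ and $E/G$ are very flat and contraadjusted by
Lemma~\ref{background}(a).

Put $F=\cone(E\to E/G)[-1]$, so that $G\to F$ is a quasi-isomorphism.
For any complex $A$ of contraadjusted contramodules, the functor
$\Hom_R(-,A)$ preserves exactness of $0\to G\to E\to E/G\to0$. Hence
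$\Hom_R(F,A)\to\Hom_R(G,A)=\Hom_R(L,A)$ is a quasi-isomorphism. Taking
$A$ acyclic shows that $F$ is cofibrant. Taking $A=Q$ gives the last
assertion.
\end{proof}

\begin{lem} \label{affine-chain-level}
Let $B$ be a bounded below complex of torsion modules that is isomorphic
to $K(\bs)$ in $\sD(R)$. Let $F$ be a complex of flat contramodules and
$J$ be a homotopy injective complex in $R\Tors$.

\textup{(a)} One has $B\ot_RF\simeq K(\bs)\ot_RF$ in $\sD(R)$. For any
complex $N$ of torsion modules, $\Hom_R(N,J)$ represents $\RHom_R(N,J)$.

\textup{(b)} If $B\ot_RF\to J$ is a quasi-isomorphism, then so is
the adjoint map $F\to\Hom_R(B,J)$.

\textup{(c)} For any $J$, there is a quasi-isomorphism $B\ot_RF\to J$
with $F$ cofibrant.
\end{lem}

\begin{proof}
Choose a quasi-isomorphism $T\to B$ from a finite complex of projective
modules. For large $m$, the cone of $T\to\tau_{\le m}B$ is a finite
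acyclic complex. By Lemma~\ref{tor-vanishing} it stays acyclic when
tensored with any term of $F$, hence also with~$F$. Passing to
the direct limit over $m$, we see that $T\ot_RF\to B\ot_RF$ is
a quasi-isomorphism. The second assertion of~(a) follows from
Theorem~\ref{affine-mgm}(a).

By part~(a), the map in~(b) is identified with the unit
$F\to\Hom_R(T,T\ot_RF)$. This is a quasi-isomorphism by
Theorem~\ref{affine-mgm}(b). For~(c), take a cofibrant
$F\simeq\RHom_R(K(\bs),J)$. Then $B\ot_RF\simeq J$ in $\sD(R\Tors)$,
and this isomorphism comes from a map of complexes because $J$ is
homotopy injective.
\end{proof}

\subsection{\v Cech homology of flat contramodules}
The next proposition is what removes the restriction on the Krull
dimension.

\begin{prop} \label{key}
Let $\bt$ be a finite sequence in $R$ such that $H^n(C(\bt)\ot_RJ)=0$
for all $n\ge1$ and all injective objects $J\in R\Tors$. Then, for every
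flat contraadjusted contramodule $F$,
$$
 H_n\Hom_R(C(\bt),F)=0\qquad\text{for all }n\ge1.
$$
If $R$ is Noetherian, then the hypothesis holds for every $\bt$, and
the map $H_0\Hom_R(C(\bt),F)\to F$ is injective.
\end{prop}

\begin{proof}
Let $\bu$ be the concatenation of $\bs$ and $\bt$, and put
$H_{n,k}=H_n(K_\bullet(\bu^k))$. For an injective $R$-module $J'$ and
$n\ge2$, Theorem~\ref{affine-mgm}(c) gives
\begin{equation} \label{koszul}
 H^{n-1}(C(\bt)\ot_R\Gamma(J'))\simeq H^n(K(\bu)\ot_RJ')
 \simeq\varinjlim\nolimits_k\Hom_R(H_{n,k},J').
\end{equation}
The module $\Gamma(J')$ is injective in $R\Tors$, so these groups
vanish. Applying this to an embedding $H_{n,k}\to J'$, we see that
$H_{n,l}\to H_{n,k}$ is zero for large~$l$. Thus $(H_{n,k})_k$ is
pro-zero for $n\ge2$.

The modules $H_{n,k}$ are torsion. Hence Lemma~\ref{tor-vanishing} gives
$H_n(K_\bullet(\bu^k)\ot_RF)\simeq H_{n,k}\ot_RF$, and we have Milnor
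exact sequences
$$
 0\to\varprojlim\nolimits^1_k(H_{n+1,k}\ot_RF)\to
 H_n\RHom_R(K(\bu),F)\to\varprojlim\nolimits_k(H_{n,k}\ot_RF)\to0.
$$
So the middle term vanishes for $n\ge2$. On the other hand,
$$
 \RHom_R(K(\bu),F)\simeq\RHom_R(K(\bt),F)\simeq\Hom_R(K(\bt),F),
$$
first because $F$ is a contramodule, and then because it is
contraadjusted. The last complex is the cone of
$\Hom_R(C(\bt),F)\to F$. This proves the first assertion.

If $R$ is Noetherian, then $(H_{n,k})_k$ is pro-zero for all $n\ge1$.
The hypothesis follows from~\eqref{koszul}, as every injective object of
$R\Tors$ is a direct summand of some $\Gamma(J')$. The injectivity
follows from the Milnor sequence with $n=1$.
\end{proof}

\section{Sheaves and Cosheaves on Tame Formal Schemes}
\label{sheaves-secn}

\subsection{Torsion sheaves and contraherent cosheaves}
Our formal schemes $\fX$ are quasi-separated and locally of the form
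$\Spf R$, with a finitely generated ideal of definition. We assume that
$\fO(\fU)$ is weakly proregular for every affine open $\fU\subset\fX$.
This includes all locally Noetherian formal schemes and all
quasi-separated schemes. We recall the definitions
of~\cite[Section~3]{Pform}; by Lemma~\ref{background}, they make sense
in this generality.

A \emph{quasi-coherent torsion sheaf} $\cM$ assigns to each affine open
$\fU$ a torsion $\fO(\fU)$-module $\cM(\fU)$, with restriction maps
inducing isomorphisms
$\fO(\fV)\ot_{\fO(\fU)}\cM(\fU)\simeq\cM(\fV)$ for $\fV\subset\fU$.
By Lemma~\ref{background}(d) it extends to a sheaf of $\fO$-modules,
which has no higher cohomology on affine open
subsets~\cite[Tag~01EW]{SP}. The category $\fX\Tors$ is abelian, with
exact direct sums.

Fix an open covering $\bW$ of~$\fX$. Call an open subset \emph{small} if
it is affine and lies in a member of~$\bW$. A \emph{$\bW$-locally
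contraherent cosheaf of contramodules} $\fP$ assigns to each small $\fU$
a contraadjusted $\fO(\fU)$-contramodule $\fP[\fU]$, with corestriction
maps inducing isomorphisms
$\fP[\fV]\simeq\Hom_{\fO(\fU)}(\fO(\fV),\fP[\fU])$ for $\fV\subset\fU$.
It extends uniquely to a cosheaf of $\fO$-modules, by
Lemma~\ref{background}(d) and~\cite[Section~3.2]{Pform}. These cosheaves
form an idempotent-complete exact category $\fX\Lcth$, in which short
exact sequences and products are computed on small open subsets.
For $\bW=\{\fX\}$ this category is $\fX\Ctrh$.

\begin{lem} \label{acyclicity}
Let $\fQ$ be a complex in $\fX\Lcth$.

\textup{(a)} It is acyclic if and only if $\fQ[\fU]$ is acyclic for all
$\fU$ in some covering of\/ $\fX$ by small open subsets.

\textup{(b)} If $H^n(\fQ[\fU])=0$ for all $n\ge l$ and all small\/ $\fU$,
then $\tau_{\le l}\fQ$ is a complex in $\fX\Lcth$ quasi-isomorphic
to~$\fQ$.
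\end{lem}

\begin{proof}
If $H^n(\fQ[\fU])=0$ for all small $\fU$, then the modules of
$n$-cocycles are quotients of contraadjusted contramodules. They form
an object of $\fX\Lcth$, since colocalization preserves kernels. This
proves~(b), and also~(a) for the covering by all small open subsets.
To pass from one covering to all small open subsets, use
Lemma~\ref{background}(c,d).
\end{proof}

Let $j\colon\fU=\Spf R\to\fX$ be an affine open subset. We identify
a torsion $R$-module $N$ and a contraadjusted contramodule $P$ with
the corresponding sheaf and cosheaf on~$\fU$. Their direct images are
given by
$$
 (j_*N)(\fV)=N(\fU\cap\fV),\qquad (j_!P)[\fV]=P[\fU\cap\fV].
$$
For an affine open $\fV\subset\fX$, write $\fU\cap\fV=\bigcup_iD(t_i)$
with a finite sequence $\bt$ in~$R$. \emph{We keep this meaning of $\bt$
throughout.} The complex $C(\bt)\ot_RN$ computes $H^*(\fU\cap\fV,N)$,
and $P[\fU\cap\fV]=H_0\Hom_R(C(\bt),P)$. By Lemma~\ref{background}(c),
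the sheaf $j_*N$ lies in $\fX\Tors$. The functor $j_*$ is fully faithful
and right adjoint to the exact functor $\cM\mapsto\cM(\fU)$. So it
preserves injective objects and homotopy injective complexes.

\subsection{Tame formal schemes}
We say that $\fX$ is \emph{tame} if
$$
 H^n(\fU\cap\fV\cap\fV',J)=0\qquad\text{for all }n\ge1,
$$
whenever $\fU$, $\fV$, $\fV'$ are affine open subsets and $J$ is
an injective object of $\fO(\fU)\Tors$. A semi-separated formal scheme
is tame, because these intersections are affine. A locally Noetherian
formal scheme is tame by Proposition~\ref{key}.

\begin{prop} \label{flat-direct-image}
Let $\fX$ be tame, $j\colon\fU=\Spf R\to\fX$ be an affine open subset,
and $F$ be a flat contraadjusted $R$-contramodule. Then $j_!F$ lies in
$\fX\Ctrh$. For every affine open $\fV$, the complex $\Hom_R(C(\bt),F)$
is a resolution of $(j_!F)[\fV]$.
\end{prop}

\begin{proof}
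The last assertion is Proposition~\ref{key}. The terms of this finite
resolution are finite direct sums of modules $F[\fW]$, with $\fW$ affine
open in $\fU\cap\fV$. They are contraadjusted contramodules over
$\fO(\fV)$, and the differentials are $\fO(\fV)$-linear. Hence
$F[\fU\cap\fV]$ and all the modules of cycles are contraadjusted
$\fO(\fV)$-contramodules.

For an affine open $\fV'\subset\fV$, the colocalization to $\fV'$
therefore preserves exactness of the resolution. It takes $F[\fW]$ to
$F[\fW\cap\fV']$. By the cosheaf axiom, it takes $F[\fU\cap\fV]$ to
$F[\fU\cap\fV']$.
\end{proof}

If $\fU$ is small and $\fQ\in\fX\Lcth$, the adjunction between direct
image and restriction of cosheaves reads
\begin{equation} \label{j-adjunction}
 \Hom(j_!F,\fQ)=\Hom_R(F,\fQ[\fU]).
\end{equation}
So $j_!$ takes very flat contraadjusted contramodules to projective
objects, and cofibrant complexes to homotopy projective ones.

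A cosheaf is \emph{coflasque} if all its corestriction maps are
injective. Part~(a) below is proved in~\cite[Section~4.7]{Pform} in
finite Krull dimension.

\begin{cor} \label{coflasque-projective}
\textup{(a)} If $\fX$ is locally Noetherian, then the cosheaves $j_!F$
in Proposition~\textup{\ref{flat-direct-image}} are coflasque.

\textup{(b)} If $\fX$ is quasi-compact and tame, then $\fX\Lcth$ has
enough projective objects.
\end{cor}

\begin{proof}
Part~(a): by Proposition~\ref{key}, the map $F[\fW]\to F$ is injective
for every open $\fW\subset\fU$.

Part~(b): cover $\fX$ by finitely many small $j_n\colon\fU_n\to\fX$.
Given $\fQ$, choose surjections $F_n\to\fQ[\fU_n]$ with $F_n$ very flat
and contraadjusted kernels. Then $F_n$ is contraadjusted. Over each
affine open subset of $\fU_n$, the map $\bigoplus_mj_{m!}F_m\to\fQ$ is
surjective with a contraadjusted kernel, because its restriction to
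the $n$th summand is. By Lemma~\ref{background}(d), it is an admissible
epimorphism.
\end{proof}

\subsection{The functors $\fHom$ and $\ocn$} \label{fhom-subsecn}
\emph{From now on, except in Example~\ref{verdier}, we assume that $\fX$
is locally Noetherian, or that it is tame and has a locally finite
affine open covering.}

Call a family of sheaves or cosheaves \emph{locally finite} if all but
finitely many of its members restrict to zero on any given affine open
subset. The direct sum of such a family is both its coproduct and its
product. Every $\cM\in\fX\Tors$ embeds into the direct sum of a locally
finite family of injective objects of the form $j_*J$. Given a locally
finite affine covering, embed each $\cM(\fU_\alpha)$ into an injective
torsion module. For the locally Noetherian case,
see~\cite[Theorem~4.5.4 and its proof]{Pform}.

Following~\cite[Section~3.15]{Pform}, for $\cE\in\fX\Tors$ and
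an injective $\cJ\in\fX\Tors$ put
$$
 \fHom(\cE,\cJ)[\fU]=\Hom_\fX(j_*\cE(\fU),\cJ)
$$
for all affine open subsets $j\colon\fU=\Spf R\to\fX$. Let us check
that this is an object of $\fX\Ctrh$ in our generality. Put
$N=\cE(\fU)$ and $P=\Hom_\fX(j_*N,\cJ)$. The sheaf $j_*N$ is the union
of its subsheaves annihilated by the powers of $I$. So $P$ is
a projective limit of $R/I^n$-modules, hence a contramodule. If $F$ is
a flat $R$-module or a flat contramodule, then
$(j_*N)\ot_RF=j_*(N\ot_RF)$, and therefore
\begin{equation} \label{flat-hom}
 \Hom_R(F,P)=\Hom_\fX(j_*(N\ot_RF),\cJ).
\end{equation}
Taking $F=\fO(\fV)$ gives contraherence. A two-term free resolution of
$R[f^{-1}]$ stays exact when tensored with $j_*N$, and $\cJ$ is
injective; so $P$ is contraadjusted.

The \emph{contratensor product} $\cE\ocn\fP$ with $\fP\in\fX\Lcth$ is
the colimit of the sheaves $(j_*\cE(\fU))\ot_{\fO(\fU)}\fP[\fU]$ over
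all small~$\fU$ \,\cite[Section~3.16]{Pform}. By the universal property
of the colimit,
\begin{equation} \label{adjunction}
 \Hom_\fX(\cE\ocn\fP,\cJ)=\Hom(\fP,\fHom(\cE,\cJ)).
\end{equation}
We extend $\ocn$ and $\fHom$ to complexes by totalizing with direct sums
and with products, respectively. Then~\eqref{adjunction} is
an isomorphism of complexes.

For $J$ injective in $R\Tors$ and $F$ flat and contraadjusted, we have
\begin{equation} \label{projection}
 \fHom(\cE,j_*J)[\fV]=\Hom_R(\cE(\fU\cap\fV),J),\qquad
 \cE\ocn j_!F=j_*(\cE(\fU)\ot_RF).
\end{equation}
The first formula is the adjunction for~$j_*$. The two sides of
the second one corepresent the same functor on injective objects,
by~\eqref{j-adjunction}, \eqref{flat-hom}, and~\eqref{adjunction}.
This suffices, as there are enough injectives.

\subsection{Resolutions attached to a covering}

\begin{prop} \label{resolutions}
Let $j_n\colon\fU_n\to\fX$, $n=1,2,\dots$, be a finite or countable
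locally finite covering by small open subsets.

\textup{(a)} Every complex $\cM$ in $\fX\Tors$ has a quasi-isomorphism
to a complex $\cJ$ of the following form. As a graded object,
$\cJ=\bigoplus_nj_{n*}J_n$, where $J_n$ is a homotopy injective complex
in $\fO(\fU_n)\Tors$. The partial sums $\cJ_{>n}$ are subcomplexes, and
$\cJ_{>n-1}/\cJ_{>n}=j_{n*}J_n$ as complexes. The complexes $\cJ$ and
$\cJ_{>n}$ are homotopy injective.

\textup{(b)} Every complex $\fQ$ in $\fX\Lcth$ has a quasi-isomorphism
from a complex $\fP$ of the following form. As a graded object,
$\fP=\bigoplus_nj_{n!}F_n$, where $F_n$ is a cofibrant complex over
$\fO(\fU_n)$. The partial sums $\fP_{\le n}$ are subcomplexes, and
$\fP_{\le n}/\fP_{\le n-1}=j_{n!}F_n$ as complexes. The complexes $\fP$
and $\fP/\fP_{\le n}$ are homotopy projective.

\textup{(c)} If $\cM$ (resp., $\fQ$) is acyclic on
$\fU_1,\dots,\fU_N$, one can take $J_n=0$ (resp., $F_n=0$) for $n\le N$.

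\textup{(d)} If the covering is finite, there is an integer $l$,
depending on the covering only, with the following property.
If $\cM$ lies in degrees $\le0$, then $H^i(J_n)=0$ for $i>l$.
If $\fQ$ lies in degrees $\ge0$, then $H^i(F_n)=0$ for $i<-l$.
\end{prop}

\begin{proof}
Start with $\cM_0=\cM$ and $\fQ_0=\fQ$. At step $n$, choose
quasi-isomorphisms $\cM_{n-1}(\fU_n)\to J_n$ and
$F_n\to\fQ_{n-1}[\fU_n]$, with $J_n$ homotopy injective and $F_n$
cofibrant (Lemma~\ref{cofibrant}). Put
$$
 \cM_n=\cone(\cM_{n-1}\to j_{n*}J_n)[-1],\qquad
 \fQ_n=\cone(j_{n!}F_n\to\fQ_{n-1}).
$$
Let $\bt$ be a sequence in $\fO(\fU_n)$ describing $\fU_n\cap\fU_m$.
By tameness and Proposition~\ref{flat-direct-image}, there are
quasi-isomorphisms
\begin{equation} \label{cech}
 (j_{n*}J_n)(\fU_m)\to C(\bt)\ot J_n,\qquad
 \Hom(C(\bt),F_n)\to(j_{n!}F_n)[\fU_m].
\end{equation}

We claim that $\cM_n$ and $\fQ_n$ are acyclic on $\fU_m$ for all
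$m\le n$. For $m=n$ this holds by construction. For $m<n$, the complexes
$J_n$ and $F_n$ are acyclic on all affine open subsets of
$\fU_n\cap\fU_m$, by induction. So the complexes~\eqref{cech} are
acyclic, and the claim follows.

On each affine open subset, the sequences $\cM_n$ and $\fQ_n$ are
eventually constant. Hence $\cM_\infty=\varprojlim\cM_n$ and
$\fQ_\infty=\varinjlim\fQ_n$ exist and are acyclic. Put
$\cJ=\ker(\cM_\infty\to\cM)[1]$ and $\fP=(\fQ_\infty/\fQ)[-1]$.
These complexes have the stated form, and the connecting maps
$\cM\to\cJ$ and $\fP\to\fQ$ are quasi-isomorphisms. The complex of
morphisms from an acyclic complex to $\cJ_{>n}$, or from
$\fP/\fP_{\le n}$ to an acyclic complex, is the limit of a tower of
surjections of acyclic complexes. So it is acyclic. This proves~(a)
and~(b), and~(c) is clear from the construction.

For~(d), let $r$ bound the lengths of the finitely many sequences~$\bt$.
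The complex $\Hom(C(\bt),F_n)$ computes $\RHom$, since the terms of
$F_n$ are contraadjusted. By~\eqref{cech} and induction, all
$\cM_n(\fU_m)$ have cohomology in degrees $\le nr$, and all
$\fQ_n[\fU_m]$ have cohomology in degrees $\ge-nr$.
\end{proof}

\section{The MGM Equivalence} \label{mgm-secn}

\subsection{The dedualizing complex} \label{dedualizing-subsecn}
We use the construction that~\cite[Section~5.3]{Pform} attributes to
Yekutieli, based on~\cite{Yek0}. For a sheaf of $\fO$-modules $\cN$, let
$\uG(\cN)$ be the subsheaf of sections that are locally annihilated by
an ideal of definition. Let $\sD(\fO)$ be the derived category of all
sheaves of $\fO$-modules. Call $\cE\in\fX\Tors$ \emph{adjusted} if
$H^n(\fU\cap\fV,\cE)=0$ for all $n\ge1$ and all affine open
$\fU$,~$\fV$.

\begin{prop} \label{dedualizing}
The functor $\sD^+(\fX\Tors)\to\sD(\fO)$ is fully faithful. The object
$\boR\uG(\fO)$ is represented by a bounded below complex $\cB=\cB_\fX$
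of adjusted sheaves, and $\cB(\fU)\simeq K(\bs)$ in $\sD(R)$ for every
affine open $\fU=\Spf R$. If $\fX$ is quasi-compact, then $\cB$ can be
chosen finite.
\end{prop}

\begin{proof}
Let $M$ be a torsion $R$-module. By Lemma~\ref{tor-vanishing},
$\fO_\fU\ot^\boL_RM$ is the sheaf on $\fU$ corresponding to~$M$.
Let $J$ be injective in $R\Tors$. Then $\boR j_*J=j_*J$ in $\sD(\fO)$,
by tameness. Hence, for $\cM\in\fX\Tors$ and $n\ge1$,
$$
 \Ext^n_{\fO}(\cM,j_*J)=\Ext^n_{\fO_\fU}(\cM|_\fU,J)
 =\Ext^n_R(\cM(\fU),J)=0,
$$
where the last equality is Theorem~\ref{affine-mgm}(a). Tameness also
shows that $j_*J$ is adjusted. Both properties pass to locally finite
direct sums and to direct summands, hence to all injective objects of
$\fX\Tors$.

It follows that $\sD^\bb(\fX\Tors)\to\sD(\fO)$ is fully faithful.
So its image contains every bounded complex with cohomology in
$\fX\Tors$. Both assertions extend to bounded below complexes, as such
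a complex is the homotopy colimit of its truncations $\tau_{\le n}$.

By Lemma~\ref{tor-vanishing}, the homology sheaves of
$K_\bullet(\bs^k)\ot_R\fO_\fU$ correspond to the torsion modules
$H_n(K_\bullet(\bs^k))$. So they form pro-zero systems for $n\ge1$.
Take the sheaf Hom into an injective $\fO$-module $\cN$ and pass to
the direct limit over~$k$. This shows that
$\uG(\cN)|_\fU\to K(\bs)\ot_R\cN|_\fU$ is a quasi-isomorphism. Thus
\begin{equation} \label{local-cohomology}
 \boR\uG(\cN)|_\fU\simeq K(\bs)\ot_R\cN|_\fU
 \qquad\text{for all }\cN\in\sD^+(\fO).
\end{equation}
Now $K(\bs)$ is isomorphic in $\sD(R)$ to a finite complex of torsion
modules. Hence $\boR\uG(\fO)$ has cohomology in $\fX\Tors$, and its
derived sections over $\fU$ are $K(\bs)$. Represent it by a bounded
below complex $\cB$ of injective objects.

Finally, let $\fU_1,\dots,\fU_N$ be a finite affine covering of~$\fX$.
By Lemma~\ref{background}(c), the formation of $H^n(\fU\cap\fV,\cE)$
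commutes with localization both in $\fU$ and in~$\fV$. So adjustedness
can be tested on the sets $\fU_a\cap\fU_b$. Suppose that each of them is
covered by $d$ affine open subsets, and that $H^i(\cB)=0$ for $i>c$.
By dimension shifting, the sheaf of cocycles of $\cB$ in degree $c+d$ is
adjusted. Replace $\cB$ by $\tau_{\le c+d}\cB$.
\end{proof}

Every complex $\cM$ in $\fX\Tors$ has a quasi-isomorphism $\cM\to\cJ$ to
a homotopy injective complex. For a locally Noetherian $\fX$ this holds
because $\fX\Tors$ is a Grothendieck
category~\cite[Section~3.4]{Pform}. For the other case, see
Proposition~\ref{resolutions} and the first paragraph of the proof of
Main Theorem~\ref{main-I}. We define the \emph{MGM functor} by
$$
 \Psi=\Psi_\fX\colon\sD(\fX\Tors)\longrightarrow\sD(\fX\Lcth),
 \qquad\Psi(\cM)=\fHom(\cB,\cJ).
$$
It does not depend on the choice of $\cB$, since the functors
$\cE\mapsto j_*\cE(\fU)$ preserve quasi-isomorphisms between complexes
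of adjusted sheaves. In particular, it is the functor
of~\cite[Sections~5.4 and~5.6]{Pform} in the cases considered there.

\subsection{Unbounded derived categories}

\begin{lem} \label{local-lemma}
Let $j\colon\fU=\Spf R\to\fX$ be an affine open subset and $F$ be
a complex of flat contraadjusted $R$-contramodules. Let
$\cB(\fU)\ot_RF\to J$ be a quasi-isomorphism to a homotopy injective
complex in $R\Tors$. Then the induced map $\cB\ocn j_!F\to j_*J$ and its
adjoint $j_!F\to\fHom(\cB,j_*J)$ are both quasi-isomorphisms.
\end{lem}

\begin{proof}
Fix an affine open $\fV$, and use~\eqref{projection}. The terms of
$\cB(\fU)\ot_RF$ have no higher cohomology on $\fU\cap\fV$, because
the terms of $\cB$ are adjusted and those of $F$ are flat. The same
holds for $J$, by tameness. So, over $\fV$, the first map is identified
up to quasi-isomorphism with
$C(\bt)\ot_R\cB(\fU)\ot_RF\to C(\bt)\ot_RJ$. This is
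a quasi-isomorphism.

The second map, over $\fV$, is the lower arrow of the commutative square
$$
 \xymatrix{
  \Hom_R(C(\bt),F) \ar[r] \ar[d] &
  \Hom_R(C(\bt)\ot_R\cB(\fU),\,J) \ar[d] \\
  F[\fU\cap\fV] \ar[r] & \Hom_R(\cB(\fU\cap\fV),\,J)
 }
$$
whose vertical arrows are the \v Cech augmentations. The left arrow is
a quasi-isomorphism by Proposition~\ref{flat-direct-image}. The right
one is a quasi-isomorphism because $\cB$ has adjusted terms and $J$ is
homotopy injective. The upper one is obtained by applying
$\Hom_R(C(\bt),-)$ to $F\to\Hom_R(\cB(\fU),J)$. By
Lemma~\ref{affine-chain-level}(b), the latter map is
a quasi-isomorphism, and its source and target have contraadjusted
terms. So the upper arrow is a quasi-isomorphism too.
\end{proof}

\begin{mainthm} \label{main-I}
Let $\fX$ be a tame formal scheme that has a locally finite affine open
covering. Then, for any open covering $\bW$, the MGM functor
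$\Psi\colon\sD(\fX\Tors)\to\sD(\fX\Lcth)$ is a triangulated equivalence.
Its inverse is $\Phi=\cB\ocn^\boL-$.
\end{mainthm}

\begin{proof}
Subdividing each member of the covering, we may assume that the members
are small. Each member meets finitely many others. So $\fX$ is
a disjoint union of open subsets, each covered by at most countably many
members. All our categories and functors decompose into the
corresponding products. Hence we may assume that the covering is as in
Proposition~\ref{resolutions}.

Put $\Phi(\fQ)=\cB\ocn\fP$, where $\fP\to\fQ$ is a quasi-isomorphism
from a homotopy projective complex. By~\eqref{adjunction}, the functor
$\Phi$ is left adjoint to~$\Psi$. Lemma~\ref{local-lemma} shows that
the unit is an isomorphism on $j_{n!}F$ for every cofibrant~$F$. By that
lemma and Lemma~\ref{affine-chain-level}(c), every $j_{n*}J$ with $J$
homotopy injective is isomorphic to some such $\Phi(j_{n!}F)$. So
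the counit is an isomorphism on $j_{n*}J$, by the triangle identity.
Consequently, in the notation of Proposition~\ref{resolutions}, the unit
is an isomorphism on every $\fP_{\le n}$, and the counit is
an isomorphism on every $\cJ/\cJ_{>n}$. This finishes the proof for
a finite covering.

In general, fix a member $\fV=\fU_a$ of the covering. Choose $N\ge a$
such that $\fU_n\cap\fV=\varnothing$ for $n>N$. We need the following
observation.
\begin{itemize}
\item[$(*)$] If $\cM$ (resp., $\fQ$) is acyclic on $\fU_1,\dots,\fU_N$,
then $\Psi(\cM)$ (resp., $\Phi(\fQ)$) is acyclic on~$\fV$.
\end{itemize}
Indeed, take the resolutions from Proposition~\ref{resolutions}(c).
By~\eqref{projection}, the complexes $\fHom(\cB,\cJ)$ and $\cB\ocn\fP$
then vanish on~$\fV$.

Choose $N'$ such that $\fU_n$ is disjoint from
$\fU_1\cup\dots\cup\fU_N$ for $n>N'$. Let $\fP$ be any complex as in
Proposition~\ref{resolutions}(b), and put $\fP'=\fP/\fP_{\le N'}$.
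Both $\fP'$ and $\Phi(\fP')=\cB\ocn\fP'$ vanish on $\fU_1,\dots,\fU_N$.
By~$(*)$, both $\fP'$ and $\Psi\Phi(\fP')$ are acyclic on~$\fV$.
The unit is an isomorphism on $\fP_{\le N'}$, so
$\fP\to\Psi\Phi(\fP)$ is a quasi-isomorphism over~$\fV$.

Likewise, $\cJ_{>N'}$ and $\Psi(\cJ_{>N'})=\fHom(\cB,\cJ_{>N'})$ vanish
on $\fU_1,\dots,\fU_N$. By~$(*)$, both $\cJ_{>N'}$ and
$\Phi\Psi(\cJ_{>N'})$ are acyclic on~$\fV$. So $\Phi\Psi(\cJ)\to\cJ$ is
a quasi-isomorphism over~$\fV$. As $\fV$ was arbitrary, the unit and
the counit are isomorphisms.
\end{proof}

\subsection{Bounded and absolute derived categories}

\begin{mainthm} \label{main-II}
Let $\fX$ be a quasi-compact tame formal scheme. For example, $\fX$ can
be any Noetherian formal scheme, or any quasi-compact semi-separated
formal scheme with weakly proregular ideals of definition. Then, for
every open covering $\bW$ and every symbol $\star$ from
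the list~\eqref{symbols}, there is a triangulated equivalence
$$
 \boR\fHom(\cB_\fX,-)\colon\sD^\star(\fX\Tors)\,\simeq\,
 \sD^\star(\fX\Lcth):\!\cB_\fX\ocn^\boL-.
$$
In particular, $\sD^\star(\fX\Tors)\simeq\sD^\star(\fX\Ctrh)$.
\end{mainthm}

\begin{proof}
The case $\star=\varnothing$ is Main Theorem~\ref{main-I}. Choose $\cB$
finite. A complex in $\fX\Tors$ lying in degrees $\ge0$ has an injective
coresolution in these degrees. A complex in $\fX\Lcth$ lying in degrees
$\le0$ has a projective resolution in these degrees, by
Corollary~\ref{coflasque-projective}(b). So $\Psi$ preserves boundedness
below and $\Phi$ preserves boundedness above, with uniform bounds.

For the opposite bounds, take a finite covering and an integer $l$ as in
Proposition~\ref{resolutions}(d). Let $\cM$ lie in degrees $\le0$.
For an affine open $\fV$ and $R=\fO(\fU_n)$, formula~\eqref{projection}
and Lemma~\ref{affine-chain-level}(a) give
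$$
 \fHom(\cB,j_{n*}J_n)[\fV]\simeq\RHom_R(C(\bt)\ot_RK(\bs),\,J_n).
$$
The first argument is a finite complex in degrees $\ge0$ whose terms
have projective dimension at most~$1$. So the cohomology lies in degrees
$\le l+1$, \emph{whatever the length of\/~$\bt$}. The same bound holds
for $\Psi(\cM)[\fV]$, for all~$\fV$. By Lemma~\ref{acyclicity}(b),
$\Psi(\cM)$ is quasi-isomorphic to its truncation in degrees $\le l+2$.

Let $\fQ$ lie in degrees $\ge0$. As in the proof of
Lemma~\ref{local-lemma},
$$
 (\cB\ocn j_{n!}F_n)(\fV)\simeq C(\bt)\ot_RK(\bs)\ot_RF_n.
$$
This complex has cohomology in degrees $\ge-l$, and hence so
does~$\Phi(\fQ)$.

Thus the equivalence restricts to the full subcategories with
$\star=\bb$, $+$, or~$-$. The uniform bounds are the hypotheses of
Theorem~\ref{finite-dimension}, which gives the three absolute symbols.
\end{proof}

\begin{rem}
Quasi-compactness cannot be dropped here. Let $\fX$ be the disjoint
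union of the formal schemes $\Spf k[[x_1,\dots,x_n]]$, $n\ge1$, over
a field~$k$. On the $n$th component, $\Phi(\fO)=E_n[-n]$ and
$\Psi(E_n)=\fO[n]$, where $E_n$ is the injective hull of~$k$. So $\Psi$
does not preserve boundedness below, and $\Phi$ does not preserve
boundedness above.
\end{rem}

\subsection{Compatibility with direct images}
Let $f\colon\fY\to\fX$ be a morphism of Noetherian formal schemes.
It is \emph{adic} (or \emph{tight}, in the language of~\cite{Pform}) if
ideals of definition of $\fX$ generate ideals of definition of~$\fY$.
We use the following facts from~\cite[Sections~3.10, 3.15, 4.4,
and~4.12]{Pform}, none of which requires finite Krull dimension.
\begin{itemize}
\item The functor $f_*$ preserves flasque quasi-coherent torsion sheaves
and acyclic complexes of them. The functor $f_!$ preserves coflasque
contraherent cosheaves and acyclic complexes of them.
\item Products of coflasque contraherent cosheaves are coflasque, and
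$f_!$ preserves products.
\item If $\cE$ is flasque, then $\fHom(\cE,\cJ)$ is coflasque. For any
open subset $h\colon\fW\to\fY$, one has
$\fHom(\cE,\cJ)[\fW]=\Hom_\fY(h_*h^*\cE,\cJ)$.
\end{itemize}
By Proposition~\ref{resolutions}(b) and
Corollary~\ref{coflasque-projective}(a), every complex in $\fY\Ctrh$ has
a coflasque resolution. So
$\boL f_!\colon\sD(\fY\Ctrh)\to\sD(\fX\Ctrh)$ is defined for all~$f$,
and it can be computed on any complex of coflasque cosheaves.

\begin{thm} \label{direct-images}
The functors $\boL f_!\circ\Psi_\fY$ and $\Psi_\fX\circ\boR f_*$ from
$\sD(\fY\Tors)$ to $\sD(\fX\Ctrh)$ are isomorphic if and only if
the morphism $f$ is adic.
\end{thm}

\begin{proof}
Below, $k\colon\fV=\Spf S\to\fY$ and $j\colon\fU=\Spf R\to\fX$ are
affine open subsets with $f(\fV)\subset\fU$.

``If'': put $\cN=\boL f^*\boR\uG(\fO_\fX)\in\sD(\fO_\fY)$. Then
$\cN|_\fV\simeq K(\bs)\ot_R\fO_\fV$, and $\bs$ generates an ideal of
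definition of~$S$. By~\eqref{local-cohomology}, both maps
$\cN\leftarrow\boR\uG(\cN)\to\boR\uG(\fO_\fY)$ are isomorphisms.
Choose $\cB_\fX$ and $\cB_\fY$ to be bounded below complexes of
injective, hence flasque, sheaves. By adjunction and
Proposition~\ref{dedualizing}, we get a morphism
$\beta\colon\cB_\fX\to f_*\cB_\fY$ in $\sD^+(\fX\Tors)$ that induces
isomorphisms
\begin{equation} \label{base-change}
 S\ot_R^\boL\cB_\fX(\fU)\simeq\cB_\fY(\fV).
\end{equation}
Replace $\cB_\fX$ by its homotopy fibered product with $f_*\cB_\fY$ over
an injective coresolution of the latter. Then $\cB_\fX$ is still
a complex of flasque sheaves, and $\beta$ is a map of complexes.

Let $\cJ$ be homotopy injective on $\fY$, and let $f_*\cJ\to\cJ'$ be
a homotopy injective resolution. For an affine open subset
$i\colon\fW\to\fX$ with preimage $h\colon f^{-1}(\fW)\to\fY$, applying
$f_*$ and composing with $\beta$ gives a map
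$$
 \Hom_\fY(h_*h^*\cB_\fY,\cJ)\longrightarrow
 \Hom_\fX(i_*i^*\cB_\fX,\cJ').
$$
These maps form a morphism
$f_!\fHom(\cB_\fY,\cJ)\to\fHom(\cB_\fX,\cJ')$. They define a natural
transformation of triangulated functors
$\boL f_!\Psi_\fY\to\Psi_\fX\boR f_*$.

By Proposition~\ref{resolutions}(a), it suffices to check that this
transformation is invertible for $\cJ=k_*J$, with $J$ homotopy injective
in $S\Tors$. In that case one can take $\cJ'=j_*J'$, where $J\to J'$ is
a homotopy injective resolution in $R\Tors$. Let $\bt$ in $R$ describe
$\fU\cap\fW$. Then the displayed map represents
$$
 \RHom_S(C(\bt)\ot_R\cB_\fY(\fV),\,J)\longrightarrow
 \RHom_R(C(\bt)\ot_R\cB_\fX(\fU),\,J),
$$
which is an isomorphism by~\eqref{base-change}.

``Only if'': the functor $\boL f_!$ preserves products, and $\Psi_\fX$,
$\Psi_\fY$ are equivalences. So $\boR f_*$ preserves products.
The functors $\boR k_*$ and $\boR j_*$ are right adjoints, and
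the latter is fully faithful. Hence the restriction of scalars
$\sD(S\Tors)\to\sD(R\Tors)$ preserves products.

Let $I\subset R$ and $I'\subset S$ be ideals of definition, and put
$M_n=S/(IS+I'^{\,n})$. The module $\prod_nM_n$ is annihilated by $I$, so
it is the product of the $M_n$ in $\sD(R\Tors)$. Therefore it is
isomorphic, by the canonical $S$-linear map, to the $H^0$ of their
product in $\sD(S\Tors)$. So it is a torsion $S$-module, and some
$I'^{\,m}$ annihilates $(1,1,\dots)$. By Krull's intersection theorem,
$I'^{\,m}\subset\bigcap_n(IS+I'^{\,n})=IS$. Thus $f$ is adic.
\end{proof}

\section{Converse Results} \label{converse-secn}

\subsection{Locally Noetherian formal schemes}

\begin{mainthm} \label{main-III}
For a locally Noetherian formal scheme $\fX$ with an open covering
$\bW$, the following conditions are equivalent:
\begin{enumerate}
\item the irreducible components of\/ $\fX$ are quasi-compact;
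\item $\fX$ has a locally finite affine open covering;
\item the MGM functor $\Psi\colon\sD(\fX\Tors)\to\sD(\fX\Lcth)$ is
an equivalence;
\item the MGM functor $\Psi$ is faithful.
\end{enumerate}
\end{mainthm}

\begin{proof}
(1)~$\Longrightarrow$~(2) The connected components of $\fX$ are open, so
we may assume $\fX$ connected. A quasi-compact open subset meets
finitely many irreducible components, so its closure is quasi-compact.
Choose nonempty quasi-compact open subsets $\fY_n$, $n\ge1$, with
$\overline{\fY_n}\subset\fY_{n+1}$, and put $\fY_n=\varnothing$ for
$n\le0$. The chain $\fY_n$ stabilizes on every affine open subset.
So its union is closed, and hence equals~$\fX$. The quasi-compact open
subsets $\fY_n\setminus\overline{\fY_{n-2}}$ form a locally finite
covering. Cover each of them by finitely many affine open subsets.

(2)~$\Longrightarrow$~(3) is Main Theorem~\ref{main-I}, and
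(3)~$\Longrightarrow$~(4) is trivial.

(4)~$\Longrightarrow$~(1) Suppose that an irreducible component $Z$,
with generic point $\eta$, is not quasi-compact. We construct a nonzero
morphism annihilated by~$\Psi$.

Well-order an affine open covering $(\fV_\alpha)$ of $\fX$, and consider
the disjoint sets
$\fV_\alpha\setminus\bigcup_{\gamma<\alpha}\fV_\gamma$. A Noetherian
open subset meets finitely many of them, while $Z$ meets infinitely
many. So there are points $x_1,x_2,\ldots\in Z$ such that every affine
open subset contains only finitely many~$x_i$.

For each $i$, choose an affine open neighborhood
$j_i\colon\fU_i=\Spf R\to\fX$ of~$x_i$. Let $\fp\subset\fq\subset R$ be
the open prime ideals corresponding to $\eta$ and $x_i$, and let $S$ be
the completion of the local ring $R_\fq$ at its maximal ideal. Then
$M_i=S/\fp S$ is a torsion $R$-module containing $R/\fp$. Let $J_i$ be
its injective coresolution in $R\Tors$, and put $\cJ_i=j_{i*}J_i$.

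\begin{lem} \label{not-split}
The morphism $\sigma\colon\bigoplus_i\cJ_i\to\prod_i\cJ_i$ is not
a split epimorphism in $\sD(\fX\Tors)$.
\end{lem}

\begin{proof}
Let $\mathcal O_Z\in\fX\Tors$ be the structure sheaf of $Z$ with its
reduced scheme structure. The inclusions $R/\fp\to M_i$ give a morphism
$\delta\colon\mathcal O_Z\to\prod_i\cJ_i$. Suppose that $\delta$ factors
through~$\sigma$. Take $H^0$ of the sections over an affine open
$\fV\ni\eta$. Then the image of $1\in\mathcal O_Z(\fV)$ in
$M_i(\fU_i\cap\fV)$ vanishes for almost all~$i$. But its germ at $\eta$
is the element $1\in(M_i)_\fp$, which is nonzero.
\end{proof}

Let $F_i$ be a resolution of $M_i$ by finitely generated free
$S$-modules. The $R$-module $S$ is flat. It is $f$-adically separated
and complete for $f\in\fq$, while any $f\notin\fq$ acts on it
invertibly. So $S$ is a flat contraadjusted $R$-contramodule, and
$\Hom_R(R[f^{-1}],S)=0$ for $f\in\fq$. Hence the complex
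$\fP_i=j_{i!}F_i$ vanishes on every open subset that does not
contain~$x_i$. The family $(\fP_i)$ is therefore locally finite, and
$\fP=\prod_i\fP_i$ is also its coproduct in the category of complexes.

By Lemma~\ref{affine-chain-level}(a), we have
$\cB(\fU_i)\ot_RF_i\simeq K(\bs)\ot_RM_i\simeq M_i$. So there is
a quasi-isomorphism $\cB(\fU_i)\ot_RF_i\to J_i$.
Lemma~\ref{local-lemma} gives quasi-isomorphisms
$\fP_i\to\fHom(\cB,\cJ_i)$. Products in $\fX\Lcth$ are exact, so we get
a quasi-isomorphism
$$
 \pi\colon\fP\longrightarrow\prod\nolimits_i\fHom(\cB,\cJ_i)
 =\fHom\bigl(\cB,\prod\nolimits_i\cJ_i\bigr).
$$

Let $\cJ'$ be a homotopy injective resolution of the cone of~$\sigma$.
The map $g\colon\prod_i\cJ_i\to\cJ'$ of homotopy injective complexes is
nonzero in $\sD(\fX\Tors)$, by Lemma~\ref{not-split}. Its restriction to
each $\cJ_i$ is homotopic to zero. So the restriction of
$\fHom(\cB,g)\circ\pi$ to each $\fP_i$ is homotopic to zero. As $\fP$ is
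the coproduct of the $\fP_i$, the whole map $\fHom(\cB,g)\circ\pi$ is
homotopic to zero. Thus $\Psi(g)=0$.
\end{proof}

\subsection{Counterexamples}
The first example shows that the failure in Main Theorem~\ref{main-III}
cannot in general be repaired by choosing another functor.

\begin{ex} \label{no-equivalence}
Let $A=\boZ_{(p)}$. Glue countably many copies
$j_m\colon U_m\to X$ of $\Spec A$ along the generic point~$\eta$.
The scheme $X$ is regular, semi-separated, and one-dimensional. We claim
that \emph{there is no triangulated equivalence
$\Theta\colon\sD(X\Qcoh)\to\sD(X\Ctrh)$}.

A flat $A$-module is an extension of a $\boQ$-vector space by a free
module, so it is very flat. All complexes of free $A$-modules are
homotopy projective. Hence $\Hom_A(F,P)$ computes $\RHom_A(F,P)$ for any
complexes $F$ of flat and $P$ of contraadjusted modules.

Let $\fQ$ be a complex in $X\Ctrh$ with $\fQ[\eta]$ acyclic. Then
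$\RHom_A(\boQ,\fQ[U_m])=0$, that is, $\fQ[U_m]$ is derived $p$-complete.
Completing a free resolution gives a quasi-isomorphism $F_m\to\fQ[U_m]$
from a complex of flat $p$-adically complete modules. The complex
$j_{m!}F_m$ vanishes on $U_l$ for $l\ne m$. So $\bigoplus_mj_{m!}F_m$ is
a homotopy projective resolution of $\fQ$, and for all $\fQ'$ we have
\begin{equation} \label{hom-product}
 \Hom_{\sD(X\Ctrh)}(\fQ,\fQ')=
 \prod\nolimits_m\Hom_{\sD(A)}(\fQ[U_m],\fQ'[U_m]).
\end{equation}

Suppose that $\Theta$ exists. Take the objects
$\cJ_i=\boR j_{i*}\boZ_p$ of Lemma~\ref{not-split}, and put
$\fQ_i=\Theta(\cJ_i)$. We have $\RHom_A(\boQ,\boZ_p)=0$. So there are no
nonzero morphisms, of any degree, to $\cJ_i$ from $\cJ_l$ with $l\ne i$,
or from an object on which $p$ acts invertibly. The equivalence $\Theta$
preserves these properties. The functor $\fQ\mapsto H^0(\fQ[\eta])$ is
corepresented by the direct image of $\boQ$ from $\{\eta\}$, on which
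$p$ acts invertibly. Hence $\fQ_i[\eta]$ is acyclic.

If $P$ and $P'$ are nonzero derived $p$-complete objects of $\sD(A)$,
then $\RHom_A(P,P')\ne0$, as one sees by reducing modulo~$p$.
By~\eqref{hom-product}, for each $m$ at most one complex $\fQ_i[U_m]$ is
not acyclic. By~\eqref{hom-product} again, the product of the $\fQ_i$ is
also their coproduct. So $\sigma$ is an isomorphism, contrary to
Lemma~\ref{not-split}.
\end{ex}

For a quasi-compact tame scheme $X$ and an affine open subscheme
$j\colon U=\Spec R\to X$, Lemma~\ref{local-lemma}
and~\eqref{j-adjunction} show that $\Psi\circ\boR j_*$ is left adjoint
to the functor $\sD(X\Ctrh)\to\sD(R)$, $\fQ\mapsto\fQ[U]$.
The following variant of Verdier's example~\cite[Appendice~I]{SGA6}
shows that, without tameness, there may be no equivalence with this
property.

\begin{ex} \label{verdier}
Let $k$ be a field and $E=H^2_{(x,y)}(k[x,y])$. Let $R$ be the trivial
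square-zero extension of $k[x,y]$ by a countable direct sum of copies
of~$E$. Glue two copies $U$, $U'$ of $\Spec R$ along $W=D(x)\cup D(y)$.
The resulting scheme $X$ is quasi-compact and quasi-separated. It
suffices to show that $\boR j_*\colon\sD(R)\to\sD(X\Qcoh)$ does not
preserve direct sums.

Put $N_n=R^2/R(y^n,-x^n)$. Then
$(j_*M)(U')=M(W)=\varinjlim_n\Hom_R(N_n,M)$ for every $R$-module~$M$.
Let $A_n\subset R$ be the annihilator of $(x^n,y^n)$. The exact
sequences $0\to A_n\to R\to R^2\to N_n\to0$ give
$$
 (\boR^2j_*M)(U')=\varinjlim\nolimits_n\Ext^2_R(N_n,M)=
 \varinjlim\nolimits_n\operatorname{coker}\bigl(M\to\Hom_R(A_n,M)\bigr).
$$
The transition maps $A_n\to A_1$ are the multiplications by
$(xy)^{n-1}$, and they are surjective. The module $A_1$ is a countable
direct sum of copies of~$k$. Embed it termwise into a direct sum $M$ of
injective $R$-modules. No composition $A_n\to A_1\to M$ extends to $R$,
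because its image is not contained in a finite subsum. So
$\boR^2j_*M\ne0$, whereas $\boR^2j_*$ vanishes on each summand of~$M$.
\end{ex}

\appendix

\section{Background on Derived Categories}

\subsection{Conventions}
For derived categories of exact categories we refer to~\cite{Kel}.
For an idempotent-complete exact category, $\sD^\bb$, $\sD^+$, and
$\sD^-$ are full subcategories of $\sD=\sD^\varnothing$. If products are
exact, then products in $\sD$ are computed termwise. The absolute
derived category $\sD^\abs$ is the quotient of the homotopy category by
the thick subcategory generated by the totalizations of short exact
sequences of complexes. The categories $\sD^{\abs\pm}$ are defined in
the same way for complexes bounded below or above.

A complex is \emph{homotopy projective} if its complex of morphisms to
any acyclic complex is acyclic. \emph{Homotopy injective} complexes are
defined dually, and we always require their terms to be injective.
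Morphisms in $\sD$ from a homotopy projective complex, or to a homotopy
injective one, are homotopy classes of maps. In a Grothendieck category
every complex has a homotopy injective resolution~\cite[Tag~079P]{SP}.

\subsection{Derived functors of finite homological dimension}
The following is a special case of~\cite[Sections~A.1--A.4 and
Theorem~A.5]{Pps}. It is used in the same way
in~\cite[Section~5.5]{Pform}.

\begin{thm} \label{finite-dimension}
Let $\mathsf A$ and $\mathsf B$ be idempotent-complete exact categories,
with enough injective and enough projective objects, respectively.
Let $\psi$ be a finite complex of additive functors from the injective
objects of $\mathsf A$ to $\mathsf B$, and let $\phi$ be a finite
complex of additive functors from the projective objects of $\mathsf B$
to~$\mathsf A$. Extend them to complexes by totalization, and suppose
given a natural isomorphism of complexes
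$\Hom(\phi(P),J)\simeq\Hom(P,\psi(J))$.

Assume that there is an integer $l$ with the following property. For
every injective coresolution $J$ of an object of $\mathsf A$, and every
projective resolution $P$ of an object of $\mathsf B$, the complexes
$\psi(J)$ and $\phi(P)$ are exact outside the degrees $[-l,l]$ and
quasi-isomorphic to complexes lying in these degrees.

Then $\psi$ and $\phi$ have adjoint derived functors between
$\sD^\star(\mathsf A)$ and $\sD^\star(\mathsf B)$ for all
the symbols~\eqref{symbols}. For $\star=\bb$ they are computed by
injective coresolutions and projective resolutions. If they are
equivalences for $\star=\bb$, then they are equivalences for all these
symbols.
\end{thm}

\end{document}
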